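# Monadic HyperLTL without Next is EXPSPACE-Complete for Immediate Observation Population Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldburger, Weil-Kennedy, Ganty and Sánchez proved that monadic HyperLTL without the next operator can be verified on immediate observation population protocols in 2-EXPSPACE. We show that the problem is EXPSPACE-complete, and that it is hard already for one fixed LTL formula without next. For a protocol with $n$ states and a formula $\psi$, our algorithm uses space $4^n\cdot\mathrm{poly}(n,|\psi|)$. For a fixed formula, a smallest counterexample has at most $2^{2^{O(n)}}$ agents, and this bound is tight.

## 1. Introduction

In an immediate observation population protocol (IOPP) [2], an agent changes its state by observing another agent, whose state does not change. The verification problem asks whether a specification holds for all of the infinitely many initial configurations. Its existential variant asks whether it holds for some initial configuration.

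### Previous results

Waldburger, Weil-Kennedy, Ganty and Sánchez [1] proved that verification of monadic HyperLTL∖X for IOPPs is in 2-EXPSPACE. They obtained the same bound for LTL∖X. They also showed that the HyperLTL∖X problem becomes undecidable if either monadicity or immediate observation is dropped.

Their upper bound rests on a bound $(M+1)^{2^{O(n^2)}}$ on the length of shortest accelerated paths in the product of an $n$-state IOPP with an $M$-state automaton. Applied to a deterministic Rabin automaton, this gives a cutoff on the number of agents that is doubly exponential both in $n^2$ and in the size of the formula.

A PSPACE lower bound follows from the well-specification problem [3], which monadic HyperLTL∖X can express [1]. Without temporal specifications, the standard parameterized problems for IOPPs are PSPACE-complete [4]. To our knowledge, the gap between PSPACE and 2-EXPSPACE has remained open.

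### New results

**Theorem 1.** *For IOPPs, the verification problem and its existential variant are EXPSPACE-complete, both for monadic HyperLTL∖X and for LTL∖X. Each of the two problems is hard for one fixed LTL∖X formula whose atomic propositions denote sets of transitions.*

In the syntax of [1], a set of transitions is written as a disjunction. The hard formulas then have polynomial size and six distinct temporal subformulas.

**Theorem 2.** *Consider an IOPP with $n$ states and a monadic HyperLTL∖X formula $\psi$ with $m$ until-subformulas.*

- **(a)** *There is $K=2^{O(2^n(m+n^3))}$ such that a configuration $\gamma$ satisfies $\psi$ if and only if its componentwise truncation $\min(\gamma,K)$ does.*
- **(b)** *Both verification problems are decidable in space $4^n\cdot\mathrm{poly}(n,|\psi|)$. In particular, they are in PSPACE for every fixed number of states.*
- **(c)** *If the only temporal operators are $\mathsf F$ and $\mathsf G$, both problems are in PSPACE, with no restriction on $n$.*
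- **(d)** *There are a fixed LTL∖X formula and an infinite family of IOPPs violating it such that every violating initial configuration has $2^{2^{\Omega(n)}}$ agents.*

By [1, Section 2], an LTL formula holds on all strongly fair runs from a configuration exactly when it holds with probability 1 under a memoryless scheduler that gives every enabled transition positive probability. Hence almost-sure LTL∖X verification of IOPPs is also EXPSPACE-complete.

### Methods and credit

We take accelerated products and $K$-blind sets from [1], and the description of runs by agent trajectories from [4].

Section 3 combines a new deletion lemma with a counting argument inspired by Rackoff [7] and by the thin configurations of Künnemann et al. [8]. Section 4 avoids determinization by adapting the subformula-by-subformula construction of Courcoubetis and Yannakakis [6].

Section 5 uses Lipton's repeated squaring [9]. The obstacle is that neither an IOPP nor a formula without next can directly force a transition to move only one agent. We overcome it by counting: $N$ nonempty transfers out of a supply of $N$ agents must each move exactly one agent. Fairness then lets a single formula rule out supplies that are too large.

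## 2. Definitions

We use the model of [1].

**Protocols.** An IOPP is a triple $(Q,\Delta,I)$ with states $Q$, initial states $I\subseteq Q$, and a set $\Delta$ of transitions $s\xrightarrow{o}d$, where $s,o,d\in Q$. We write $s(t),o(t),d(t)$ for the source, observed and destination states of $t$. Put $n=|Q|$, so that $|\Delta|\le n^3$. For all $s,o$ there must be some transition $s\xrightarrow{o}d$, possibly with $d=s$.

A *configuration* is a multiset $\gamma\in\mathbb N^Q$ of at least two agents, and $\Gamma$ is the set of configurations. A configuration is *initial* if its support lies in $I$. We identify states with unit vectors. There is a step $\gamma\to_t\gamma'$ if
$$\gamma\ge s(t)+o(t)\quad\text{and}\quad\gamma'=\gamma-s(t)+d(t).$$

**Fairness.** An infinite run is *strongly fair*, or simply *fair*, if every finite run that starts in a configuration visited infinitely often occurs infinitely often as a factor. Fairness is preserved by adding or removing a finite prefix. Every configuration has a fair run: enter a bottom strongly connected component of the finite reachability graph, and execute each of its countably many finite runs infinitely often.

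**Logic.** LTL∖X formulas are built from atoms $t\in\Delta$ using Boolean connectives and the usual non-strict until $\mathsf U$. They are evaluated on the sequence of transitions of a run. We write $\mathsf F\varphi=\mathit{true}\,\mathsf U\,\varphi$ and $\mathsf G\varphi=\neg\mathsf F\neg\varphi$.

A *monadic HyperLTL∖X* formula $\psi$ is a prefix of quantifiers over run variables, followed by a Boolean combination of LTL∖X formulas, each evaluated on a single run variable. We write $\gamma\models\psi$ if $\psi$ is true when the quantifiers range over the fair runs from $\gamma$. An LTL∖X formula $\varphi$ is identified with $\forall\rho.\,\varphi(\rho)$.

The *verification problem* asks whether every initial configuration satisfies $\psi$. The *existential variant* asks whether some initial configuration does.

## 3. Short paths in products with a finite control

A *control* is a finite set $V$ with a relation $\to_t\ \subseteq V\times V$ for each $t\in\Delta$. In the product $\Gamma\times V$ there is a *block step* $(\gamma,v)\Rightarrow_t(\gamma',v')$ if $v\to_t v'$ and $\gamma'$ is obtained from $\gamma$ by firing $t$ one or more times.

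The length of a block path is its number of block steps. The product has *diameter at most $D$* if, whenever there is a block path from one vertex to another, there is one of length at most $D$.

### 3.1 Histories

Let $w=t_1\cdots t_L$. A *track* for $w$ is a sequence of states $\pi(0),\dots,\pi(L)$ such that, for each $i$, either $\pi(i)=\pi(i-1)$ or $(\pi(i-1),\pi(i))=(s(t_i),d(t_i))$.

A *history* for $w$ is a finite family $H$ of tracks, with repetitions allowed, that has for every $i\in\{1,\dots,L\}$ two distinct members:

- a *mover*, with $(\pi(i-1),\pi(i))=(s(t_i),d(t_i))$;
- a *witness*, with $\pi(i-1)=\pi(i)=o(t_i)$.

Let $H(i)$ be the multiset of the states $\pi(i)$ for $\pi\in H$.

**Lemma 3.** *Let $\gamma_0,\dots,\gamma_L$ be configurations. Each $\gamma_i$ is obtained from $\gamma_{i-1}$ by firing $t_i$ one or more times if and only if there is a history $H$ for $w$ with $H(i)=\gamma_i$ for all $i$.*

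*Proof.* Consider $t=(s\xrightarrow{o}d)$. If $s\ne d$, then $t$ can be fired $k\ge1$ times from $\gamma$ exactly when $\gamma\ge k\cdot s+o$, and the result is $\gamma-k\cdot s+k\cdot d$. This says that $k$ tracks go from $s$ to $d$ while another stays in $o$. If $s=d$, the condition is $\gamma\ge s+o$ and nothing changes. The lemma follows by extending tracks one position at a time. ∎

Adding arbitrary tracks to a history gives a history. Also, every history contains a *core*: a subfamily of at most $2L$ tracks that is itself a history. To obtain one, keep one mover and one witness per position.

### 3.2 Deleting a segment

Fix a block path
$$(\gamma_0,v_0)\Rightarrow_{t_1}\cdots\Rightarrow_{t_L}(\gamma_L,v_L).$$
For $i<j$, let $E(i,j)=\{(s(t_h),d(t_h)):i<h\le j\}$. Call indices $i_0<i_1<\dots<i_n$ *uniform* if the $n$ sets $E(i_{h-1},i_h)$ are all equal.

**Lemma 4 (deletion).** *Let $i_0<\dots<i_n$ be uniform. Suppose that $v_{i_0}=v_{i_1}$ and that, componentwise,*
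$$\gamma_{i_0}\ \ge\ \min\bigl(\gamma_{i_1},\,2(i_n-i_1)\bigr).$$
*Then there is a block path of length $i_n-i_1$ from $(\gamma_{i_0},v_{i_0})$ to $(\gamma_{i_n},v_{i_n})$.*

*Proof.* Let $E$ be the common edge set and let $w=t_{i_1+1}\cdots t_{i_n}$. The control can read $w$ from $v_{i_0}$ to $v_{i_n}$. It therefore suffices to find a history for $w$ from $\gamma_{i_0}$ to $\gamma_{i_n}$.

Take a history for $w$ from $\gamma_{i_1}$ to $\gamma_{i_n}$. Let $c$ and $c'$ be the initial and final multisets of a core. Since $c\le\gamma_{i_1}$ and $c$ has at most $2|w|$ elements, the hypothesis gives $c\le\gamma_{i_0}$. So
$$\mu=\gamma_{i_0}-c\qquad\text{and}\qquad\mu'=\gamma_{i_n}-c'$$
are nonnegative. Moreover,
$$\mu'-\mu=(\gamma_{i_1}-\gamma_{i_0})+\bigl((\gamma_{i_n}-c')-(\gamma_{i_1}-c)\bigr).$$
The first summand is the effect of the segment from $i_0$ to $i_1$. The second is the effect of the tracks outside the core. Both are nonnegative integer combinations of vectors $d-s$ with $(s,d)\in E$.

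Thus $\mu'-\mu$ is the net inflow of a nonnegative integer flow in the graph $(Q,E)$. Decompose this flow into cycles and simple paths of unit weight, and discard the cycles. Exactly $\max(\mu(q)-\mu'(q),0)$ paths start at $q$, and exactly $\max(\mu'(q)-\mu(q),0)$ end there. Add $\min(\mu(q),\mu'(q))$ empty paths at each $q$. We obtain a family of paths whose starting points form $\mu$ and whose end points form $\mu'$.

Each path has at most $n-1$ edges. The word $w$ consists of $n-1$ consecutive factors, each of which uses every edge of $E$. So each path is followed by a track for $w$, which takes the $h$-th edge of the path during the $h$-th factor. Adding these tracks to the core gives the required history. ∎

**Lemma 5.** *Any set of more than $n^{n^2}$ indices contains uniform indices $i_0<\dots<i_n$.*

*Proof.* We show by induction on $e\ge1$ that $n^e+1$ indices suffice if the interval they span uses at most $e$ edges. Divide the $n^e$ gaps between consecutive indices into $n$ consecutive groups of $n^{e-1}$ gaps. If all groups use the same edges, their boundaries are uniform. This is always so when $e=1$. Otherwise some group uses at most $e-1$ edges, and the induction hypothesis applies to it. Finally, take $e=n^2$. ∎

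### 3.3 The diameter bound

**Theorem 6.** *If $|V|\le M$, the product has diameter at most $A^{2^n}$, where*
$$A=2^{n+1}\,(n+1)!\;n^{n^2}M.$$

*Proof.* Put $T_j=A^{2^j}$ for $0\le j\le n$. Then $\prod_{h<j}T_h=T_j/A$.

Given a configuration $\gamma$, sort its entries as $a_1\le\dots\le a_n$ and put $a_{n+1}=\infty$. The *rank* of $\gamma$ is the least $j\in\{0,\dots,n\}$ with $a_{j+1}\ge2T_j$.

If $\gamma$ has rank $j$, then $a_h<2T_{h-1}$ for all $h\le j$. The vector $\min(\gamma,2T_j)$ is determined by $a_1,\dots,a_j$ and the sorting permutation. So, over all configurations of rank $j$, this vector takes at most
$$n!\prod_{h<j}2T_h\ \le\ 2^n\,n!\;T_j/A$$
values.

Suppose that a shortest block path between two vertices has length at least $T_n$. Among the indices $0,\dots,T_n-1$, at least $T_n/(n+1)$ carry configurations of the same rank $j$. As $T_j$ divides $T_n$, we can partition $\{0,\dots,T_n-1\}$ into intervals of $T_j$ indices. One interval contains at least $T_j/(n+1)$ indices of rank $j$. Among these, at least
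$$\frac{T_j/(n+1)}{M\cdot2^n\,n!\;T_j/A}=2n^{n^2}$$
have the same pair $(\min(\gamma_i,2T_j),\,v_i)$.

By Lemma 5, these indices include uniform ones $i_0<\dots<i_n$. We have $v_{i_0}=v_{i_1}$ and, since $i_n-i_1<T_j$,
$$\gamma_{i_0}\ge\min(\gamma_{i_0},2T_j)=\min(\gamma_{i_1},2T_j)\ge\min\bigl(\gamma_{i_1},2(i_n-i_1)\bigr).$$
Lemma 4 now shortens the path, a contradiction. ∎

### 3.4 Blind sets

Following [1], a set $X\subseteq\Gamma\times V$ is *$K$-blind* if, whenever $\gamma(q)\ge K$,
$$(\gamma,v)\in X\iff(\gamma+q,v)\in X.$$
The $K$-blind sets are closed under Boolean operations, and they are $K'$-blind for all $K'\ge K$. Let $\mathrm{Pre}^*(X)$ be the set of vertices with a possibly empty block path to $X$.

**Lemma 7.** *Suppose the product has diameter at most $D$, where $D\ge1$. If $X$ is $K$-blind with $K\ge2D$, then $\mathrm{Pre}^*(X)$ is $(n+1)K$-blind.*

*Proof.* Let $\gamma(q)\ge(n+1)K$.

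Suppose there is a block path from $(\gamma,v)$ to $(\gamma',v')\in X$, and take a history for it. At least $K$ tracks starting in $q$ end in a common state $z$. Duplicating one of them gives a block path from $(\gamma+q,v)$ to $(\gamma'+z,v')$. This vertex is in $X$ because $\gamma'(z)\ge K$.

Conversely, suppose there is a block path from $(\gamma+q,v)$ to $(\gamma',v')\in X$. Choose it of length at most $D$, and take a history and a core. The core has at most $K$ tracks, so at least $nK+1$ tracks outside it start in $q$. At least $K+1$ of these end in a common state $z$. Deleting one of them gives a block path from $(\gamma,v)$ to $(\gamma'-z,v')$. This vertex is in $X$ because $\gamma'(z)-1\ge K$. ∎

## 4. The upper bounds

### 4.1 Types of runs

Erase the run variables from $\psi$ and list its until-subformulas as $\theta_h=\alpha_h\,\mathsf U\,\beta_h$ for $h=1,\dots,m$, with subformulas first.

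For $0\le j\le m$, let $V_j=\Delta\times\{0,1\}^j$. The *$j$-type* of a run is the element of $V_j$ consisting of its first transition and the truth values of $\theta_1,\dots,\theta_j$. A formula whose until-subformulas are among $\theta_1,\dots,\theta_j$ can be evaluated propositionally on any element of $V_j$. This applies in particular to $\alpha_{j+1}$ and $\beta_{j+1}$.

For $t\in\Delta$ and $u\in\{0,1\}^j$, define $b=\delta(t,u)\in\{0,1\}^j$ recursively by
$$b_h=\beta_h(t,b_{<h})\ \vee\ \bigl(\alpha_h(t,b_{<h})\wedge u_h\bigr).$$
If an infinite word $w$ has truth values $u$, then $tw$ has truth values $\delta(t,u)$. Each map $x\mapsto\beta\vee(\alpha\wedge x)$ on $\{0,1\}$ is idempotent, so induction on $h$ gives
$$\delta(t,\delta(t,u))=\delta(t,u).\tag{1}$$

Make $V_j$ a control whose $t$-edges are
$$(t,\delta(t,u))\to_t(t',u)\qquad\text{for all }t'\in\Delta,\ u\in\{0,1\}^j.$$
Let $\mathcal G_j$ be the graph on $\Gamma\times V_j$ with an edge from $(\gamma,v)$ to $(\gamma',v')$ whenever $\gamma\to_t\gamma'$ and $v\to_t v'$ for some $t$. It has two useful properties.

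- By (1), $v\to_t v'$ implies $v\to_t v$. So reachability in $\mathcal G_j$ coincides with reachability by block paths.
- It is *backward deterministic*: a finite path is determined by its underlying finite run and its last vertex.

The *$j$-lift* of an infinite run is the path in $\mathcal G_j$ that pairs each configuration with the $j$-type of the suffix starting there. Define
$$R_j=\{(\gamma,v):\text{some fair run from }\gamma\text{ has }j\text{-type }v\}.$$
The $j$-lift of a fair run stays in $R_j$. The set $R_j$ is closed under predecessors in $\mathcal G_j$, because prefixing a step preserves fairness. Also,
$$R_0=\{(\gamma,t):t\text{ is enabled at }\gamma\}.$$

For $j\ge1$, define
$$B_j=\{x\in R_{j-1}:\beta_j\text{ is true at }x\},\qquad Z_j=R_{j-1}\setminus\mathrm{Pre}^*(B_j),$$
where predecessors are taken in $\mathcal G_{j-1}$. Appending a last bit, let
$$Y_j=(B_j\times\{1\})\cup(Z_j\times\{0\})\ \subseteq\ \Gamma\times V_j.$$

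**Lemma 8.** *The following hold.*

- **(a)** *For $j\ge1$, we have $R_j=\mathrm{Pre}^*(Y_j)$ in $\mathcal G_j$.*
- **(b)** *For $j\ge0$, if the $j$-lift of a fair run visits $x$ infinitely often, then every finite path of $\mathcal G_j$ from $x$ to $R_j$ occurs infinitely often in that lift.*

*Proof.* A path of $\mathcal G_0$ ending in $R_0$ is a finite run followed by one more enabled transition. So (b) for $j=0$ follows from the definition of fairness.

Let $j\ge1$ and assume (b) for $j-1$. We make two observations about an arbitrary fair run.

(i) *Whenever its $(j-1)$-lift is at a vertex of $B_j\cup Z_j$, its $j$-lift is at the unique extension of that vertex in $Y_j$.* At a vertex of $B_j$, the formula $\beta_j$ holds, and hence so does $\theta_j$. From a vertex of $Z_j$, the lift stays in $R_{j-1}$ and never meets $B_j$. So $\beta_j$ never holds from that point on, and $\theta_j$ is false.

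(ii) *Its $(j-1)$-lift visits $B_j\cup Z_j$.* The number of agents is constant, so some vertex of $R_{j-1}$ is visited infinitely often. If this vertex is not in $Z_j$, it has a path to $B_j$. That path occurs in the lift by (b) for $j-1$.

By (i), $Y_j\subseteq R_j$, and therefore $\mathrm{Pre}^*(Y_j)\subseteq R_j$. By (i) and (ii), the $j$-lift of every fair run visits $Y_j$, which gives the reverse inclusion. This proves (a).

For (b), use (a) to extend the given path so that it ends in $Y_j$. Its projection to $\mathcal G_{j-1}$ occurs infinitely often in the $(j-1)$-lift, by the induction hypothesis. At each occurrence, the $j$-lift ends in the same vertex as the extended path, by (i). By backward determinism, the whole extended path occurs there. ∎

### 4.2 Proof of Theorem 2(a)

We have $|V_j|\le n^3 2^m$. By Theorem 6, all the products $\Gamma\times V_j$ have diameter at most some explicit $D$ with $\log D=O(2^n(m+n^3))$.

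The set $R_0$ is $2$-blind, hence $2D$-blind. By Lemma 8(a), $R_j$ is obtained from $R_{j-1}$ by two applications of $\mathrm{Pre}^*$ and by operations that preserve $K$-blindness for every $K$. Lemma 7 shows that $R_m$ is $K$-blind for
$$K=2D\,(n+1)^{2m}.\tag{2}$$

Since $\psi$ is monadic, the truth of its quantifier-free part depends only on the $m$-types of the quantified runs. So we can evaluate $\psi$ at $\gamma$ by letting every quantifier range over the finite set
$$R_m(\gamma)=\{v\in V_m:(\gamma,v)\in R_m\}.$$
Blindness gives $R_m(\gamma)=R_m(\min(\gamma,K))$, and (2) gives $\log K=O(2^n(m+n^3))$. ∎

### 4.3 Proof of Theorem 2(b)

The truncation of an initial configuration at $K\ge2$ is initial. So it suffices to enumerate the initial configurations $\gamma$ with all entries at most $K$, and to evaluate $\psi$ at each.

Only vertices with the same number of agents as $\gamma$ matter. Each can be stored in
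$$\ell=O(n\log(nK)+m)$$
bits. Edges of $\mathcal G_j$ can be tested in space $O(\ell)+\mathrm{poly}(n,|\psi|)$. Savitch's algorithm therefore decides reachability between two vertices in space $O(\ell^2)+\mathrm{poly}(n,|\psi|)$.

To test $x\in\mathrm{Pre}^*(X)$, enumerate the vertices $y$ with the same number of agents, and test whether $y$ is reachable from $x$ and lies in $X$. Lemma 8(a) thus gives a recursive membership test for $R_m$. The recursion has depth $O(m)$ and stores $O(\ell)$ bits per level. The quantifiers of $\psi$ are evaluated by enumeration, storing one type per quantifier.

The total space is
$$O(\ell^2)+\mathrm{poly}(n,|\psi|).\tag{3}$$
By part (a), this is $4^n\cdot\mathrm{poly}(n,|\psi|)$. ∎

### 4.4 Proof of Theorem 2(c)

We use the IO Shortening Theorem of Raskin, Weil-Kennedy and Esparza [5]:

> For any set of immediate observation transitions on $n$ states, if $\gamma'$ is reachable from $\gamma$, then it is reachable by a sequence $t_1^{k_1}\cdots t_L^{k_L}$ with $L\le(n^3+1)^n$.

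If every $\alpha_h$ is $\mathit{true}$, then $\delta(t,u)\ge u$ componentwise. So the bit vector never increases along a path of $\mathcal G_j$. The path therefore consists of at most $m+1$ segments with constant bit vector, joined by single edges.

A segment with bit vector $b$ uses only transitions from $\Delta_b=\{t:\delta(t,b)=b\}$. If the segment is nonempty, keep its first step and shorten the rest within $\Delta_b$ by the theorem above. An edge does not constrain the transition component of its target, so the new run lifts to a path between the same two vertices.

Hence we may take $D=(m+1)((n^3+1)^n+2)$ in (2). Then $\ell$ is polynomial, and so is (3). ∎

## 5. The lower bound

Put $N_i=2^{2^i}$, so that $N_0=2$ and $N_{i+1}=N_i^2$. We reduce from the following standard EXPSPACE-hard problem [9, 10, 11]:

> Given $k$ in unary and a counter machine $\mathcal M$ with increments, decrements and zero tests, does $\mathcal M$ have an accepting computation, starting from zero counters, in which all counters stay below $N_k$?

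If so, we say that $\mathcal M$ *accepts*. We assume that $\mathcal M$ has at least one counter.

### 5.1 Transfer programs

A *transfer program* has a finite set of *registers*, partitioned into *pools*, and a finite directed graph of *locations*. Three distinct locations $p_0$, $p_{\rm acc}$ and $p_{\rm ovf}$ stand for start, acceptance and overflow. Each edge is labelled either *skip* or by a *move* $a\to b$, where $a\ne b$ are registers of the same pool.

A *valuation* assigns a number of tokens to each register. A skip edge leaves it unchanged. A move $a\to b$ transfers **any positive number** of tokens from $a$ to $b$, and is blocked if $a$ is empty. The number of tokens in a pool, its *size*, is invariant.

A vector $\nu$ of pool sizes is *good* if, starting in $p_0$:

- $p_{\rm acc}$ is reachable from some valuation with sizes $\nu$;
- $p_{\rm ovf}$ is reachable from no valuation with sizes $\nu$.

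**Proposition 9.** *From $\mathcal M$ and $k$ one can construct in polynomial time a transfer program with $O(k+|\mathcal M|)$ registers, locations and edges, with the following property. There is a vector $\nu^*$, having $N_k$ as an entry, such that $\nu$ is good if and only if $\nu=\nu^*$ and $\mathcal M$ accepts.*

We prove this in Sections 5.2 and 5.3. Sequencing, choice and jumps are implemented by skip edges.

### 5.2 Clocks and exact counters

Each pool has a *home* register and a *nominal size*. The nominal sizes form $\nu^*$. A pool is *ready* if it has its nominal size and all its tokens are at home. The pools are as follows.

- A *bit pool* of nominal size 1, with registers $z_0$ (home) and $z_1$.
- For $0\le i\le k$, a *return pool* of nominal size 1. It has home $r_i$ and one register $r_{i,\sigma}$ for each call site $\sigma$ of the procedure $\mathrm{tick}_i$ defined below.
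- *Counters*: two counters $x_i,y_i$ of level $i$ for each $i<k$, and one counter of level $k$ for each counter of $\mathcal M$.

A counter $x$ of level $i$ is a pool of nominal size $N_i$, with registers $x,\bar x,x',\bar x'$ and home $\bar x$. It *holds* $a$, where $0\le a<N_i$, if these registers contain $(a,N_i-a,0,0)$ tokens.

**Calls.** The program contains one copy of each procedure $\mathrm{tick}_i$, for $0\le i\le k$. It has one entry and two exits, *more* and *last*. A call at site $\sigma$ is an edge labelled $r_i\to r_{i,\sigma}$ leading to the entry. From each exit, an edge labelled $r_{i,\sigma}\to r_i$ leads to the corresponding continuation at $\sigma$.

**Sweeps.** For a move $e$ and a set $S$ of moves, $\mathrm{sweep}_i(e;S)$ abbreviates:

> Execute $e$ and call $\mathrm{tick}_i$. While the latest call has returned *more*, execute some move of $S$ and call $\mathrm{tick}_i$ again.

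**Counter operations.** An operation on a counter $x$ of level $i$ is the sequence
$$\mathrm{sweep}_i(e;S);\quad \mathrm{sweep}_i\bigl(\bar x'\to\bar x;\ \{x'\to x,\ \bar x'\to\bar x\}\bigr),$$
with $e$ and $S$ given by the table. The last two columns describe the intended behaviour when $x$ holds $a$.

| Operation | $e$ | $S$ | Condition | New value |
|---|---|---|---|---|
| $\mathrm{inc}(x)$ | $\bar x\to x'$ | $\{x\to x',\ \bar x\to\bar x'\}$ | $a<N_i-1$ | $a+1$ |
| $\mathrm{dec}(x)$ | $x\to\bar x'$ | $\{x\to x',\ \bar x\to\bar x'\}$ | $a>0$ | $a-1$ |
| $\mathrm{zero}(x)$ | $\bar x\to\bar x'$ | $\{\bar x\to\bar x'\}$ | $a=0$ | $0$ |
| $\mathrm{wrap}(x)$ | $\bar x\to\bar x'$ | $\{x\to\bar x'\}$ | $a=N_i-1$ | $0$ |

**Ticks.** The procedure $\mathrm{tick}_0$ either executes $z_0\to z_1$ and exits with *more*, or executes $z_1\to z_0$ and exits with *last*. The procedure $\mathrm{tick}_{i+1}$ chooses one of three branches:

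1. $\mathrm{inc}(x_i)$; exit with *more*.
2. $\mathrm{wrap}(x_i)$; $\mathrm{inc}(y_i)$; exit with *more*.
3. $\mathrm{wrap}(x_i)$; $\mathrm{wrap}(y_i)$; exit with *last*.

**Clocks.** *Clock $i$* consists of the bit pool, the return pools $0,\dots,i$, and the counters of level below $i$. For $0\le c<N_i$ we define when it *shows* $c$.

- Clock 0 shows $c$ if return pool 0 is ready and the bit pool has exactly one token, which is in $z_c$.
- Clock $i+1$ shows $a+N_i b$ if clock $i$ shows 0, return pool $i+1$ is ready, $x_i$ holds $a$, and $y_i$ holds $b$.

Thus a clock shows 0 exactly when all its pools are ready.

**Lemma 10.** *For $0\le i\le k$ the following hold.*

- **(a)** *If clock $i$ shows $c$, a call of $\mathrm{tick}_i$ can be completed. Every completed call returns to its own call site, leaves the clock showing $(c+1)\bmod N_i$, and changes no pool outside the clock. It returns* last *exactly when $c=N_i-1$.*
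- **(b)** *Suppose clock $i$ shows 0, and $e$ and $S$ act on a pool outside it. Then the completed executions of $\mathrm{sweep}_i(e;S)$ perform on this pool exactly the executable sequences consisting of $e$ followed by $N_i-1$ moves from $S$. They leave all other pools as they found them.*
- **(c)** *Suppose clock $i$ shows 0 and a counter $x$ of level $i$ holds $a$. An operation on $x$ can be completed if and only if its condition in the table holds. Every completed execution produces the stated value and leaves all other pools as it found them.*

*Proof.* Part (a) for $i=0$ is immediate. For each $i$, part (a) implies (b), because the first call to return *last* is the $N_i$-th, after which the clock shows 0 again.

We next derive (c) from (b). The first sweep makes $N_i$ moves, each taking at least one token from $\{x,\bar x\}$ to $\{x',\bar x'\}$. There are only $N_i$ tokens. So, in a completed sweep, each move transfers exactly one token and all tokens are transferred. The contents of $(x',\bar x')$ after the first sweep are therefore as follows.

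- For inc, the sweep can always be completed, and gives $(a+1,N_i-a-1)$.
- For dec, it can be completed exactly when $a>0$, and gives $(a-1,N_i-a+1)$.
- For zero, it can be completed exactly when $a=0$, and gives $(0,N_i)$.
- For wrap, it can be completed exactly when $a=N_i-1$, and gives $(0,N_i)$.

By the same counting, the second sweep can be completed exactly when $\bar x'$ is nonempty. It then transfers all of $x'$ to $x$ and all of $\bar x'$ to $\bar x$. This proves (c).

Finally, we derive (a) for $i+1$ from (c) for $i$. By (c), exactly one branch of $\mathrm{tick}_{i+1}$ can be completed. It increments the two-digit number $a+N_i b$ modulo $N_i^2$, and it exits with *last* exactly when $a=b=N_i-1$. The call from site $\sigma$ puts the only token of return pool $i+1$ in $r_{i+1,\sigma}$, and the body does not touch this pool. So the only enabled return edge is the one to $\sigma$, and taking it makes the pool ready again. ∎

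### 5.3 Proof of Proposition 9

Order the pools with the bit pool and the return pools first, followed by the counters in order of increasing level. Starting in $p_0$, the main program *checks* the pools in this order.

Consider a pool with nominal size $N$ and home $h$, and fix another register $h'$ in it. Its check is:

> Execute $h\to h'$ exactly $N$ times. Then either execute $h\to h'$ once more and go to $p_{\rm ovf}$, or execute $h'\to h$ exactly $N$ times and continue.

For $N=1$, each repetition is a single edge. For a counter of level $i$, "execute $e$ exactly $N_i$ times" means $\mathrm{sweep}_i(e;\{e\})$. All pools of clock $i$ precede this counter in the order.

After the checks, the program follows the control graph of $\mathcal M$, using inc, dec and zero on the counters of level $k$. It goes to $p_{\rm acc}$ when $\mathcal M$ reaches its accepting state. The locations $p_{\rm acc}$ and $p_{\rm ovf}$ have no outgoing edges.

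Each check, each procedure body and each simulated instruction has constant size. Each call site adds one register and three edges. The program therefore has size $O(k+|\mathcal M|)$.

Suppose a check begins with all earlier pools ready. By Lemma 10(b), its repetition counts are exact. This has three consequences.

1. If the pool has fewer than $N$ tokens, the check cannot be passed.
2. If it has exactly $N$ tokens, the check cannot lead to $p_{\rm ovf}$. It can be passed exactly when the pool is ready. After it is passed, this pool and all earlier ones are ready, and later pools are unchanged.
3. If it has more than $N$ tokens, all at home, the check can lead to $p_{\rm ovf}$.

Let $\nu=\nu^*$. Applying item 2 to each pool in turn, no execution from any valuation reaches $p_{\rm ovf}$. Moreover, every execution that passes all checks ends them with all pools ready, and such an execution exists from the valuation with all tokens at home. By Lemma 10(c), the subsequent simulation is exact. So $\nu^*$ is good if and only if $\mathcal M$ accepts.

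Now let $\nu\ne\nu^*$, and consider the first pool whose size is not nominal. Item 2 applies to all earlier pools. If this pool is too small, item 1 shows that $p_{\rm acc}$ is unreachable from every valuation. If it is too large, item 3 shows that $p_{\rm ovf}$ is reachable from the valuation with all tokens at home. In both cases $\nu$ is not good. ∎

### 5.4 From transfer programs to protocols

Given the transfer program, we define an IOPP. Its states are the registers, the locations and the move edges. The locations and move edges form one additional pool, the *control pool*, whose home is $p_0$. The initial states are the homes of all pools. The transitions are
$$\Delta=\{q\xrightarrow{o}q' : q,q'\text{ lie in the same pool},\ o\in Q\}.$$

Any agent can move to any state of its pool by observing any other agent. So two configurations are mutually reachable exactly when they have the same pool sizes. Fairness then gives:

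$(\ast)$ *A fair run contains, as a factor, every finite run with the same pool sizes.*

We define seven sets of transitions. For each move edge $e$ from $p$ to $p'$ labelled $a\to b$, put
$$p\xrightarrow{a}e\ \in\mathit{req},\qquad a\xrightarrow{e}b\ \in\mathit{mv},\qquad e\xrightarrow{b}p'\ \in\mathit{ack}.$$
Call these transitions $\mathit{req}_e$, $\mathit{mv}_e$ and $\mathit{ack}_e$. For each skip edge from $p$ to $p'$, also put all transitions $p\xrightarrow{o}p'$ in $\mathit{ack}$. The three sets are pairwise disjoint. The other four sets are:

- $\mathit{start}$, the transitions in $\mathit{req}\cup\mathit{ack}$ with source $p_0$;
- $\mathit{acc}$, the transitions in $\mathit{ack}$ with destination $p_{\rm acc}$;
- $\mathit{ovf}$, the transitions in $\mathit{ack}$ with destination $p_{\rm ovf}$;
- $\mathit{two}=\{p_0\xrightarrow{p_0}p_0\}$.

The fixed formula $\Phi$ is given by
$$\lambda=\mathit{ack}\vee(\mathit{req}\ \mathsf U\ \mathit{mv}),$$
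$$\Pi_f=\mathsf F\bigl(\mathit{start}\wedge(\lambda\ \mathsf U\ f)\bigr)\quad\text{for }f\in\{\mathit{acc},\mathit{ovf}\},$$
$$\Phi=\Pi_{\mathit{acc}}\wedge\neg\Pi_{\mathit{ovf}}\wedge\neg\mathsf F\,\mathit{two}.$$

**Lemma 11.** *A fair run satisfies $\Phi$ if and only if the control pool has exactly one agent and the vector $\nu$ of the other pool sizes is good.*

*Proof.* With no control agent, no transition of $\mathit{start}$ is ever fired, so $\Phi$ fails. With at least two control agents, $(\ast)$ shows that $\mathit{two}$ is fired, so $\Phi$ fails again.

Assume there is exactly one control agent, so that $\mathit{two}$ is never fired. It suffices to show that the run satisfies $\Pi_f$ if and only if the program can go from $p_0$ to $p_f$ from some valuation with sizes $\nu$.

Suppose such a program execution exists. Replace each traversal of a move edge $e$ that transfers $c\ge1$ tokens by $\mathit{req}_e\,\mathit{mv}_e^{\,c}\,\mathit{ack}_e$. Replace each traversal of a skip edge by one of its transitions, observing any other agent. This gives a finite run that begins with a transition of $\mathit{start}$ and ends with a transition of $f$. By $(\ast)$ it occurs in the fair run. The formula $\lambda$ holds at every position of this occurrence, so $\Pi_f$ holds.

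Conversely, suppose $\Pi_f$ holds on the sequence $t_0t_1\cdots$. Then there are $i\le j$ such that $t_i\in\mathit{start}$, $t_j\in f$, and $\lambda$ holds at positions $i,\dots,j-1$. In particular, all of $t_i,\dots,t_j$ lie in $\mathit{req}\cup\mathit{mv}\cup\mathit{ack}$. Just before $t_i$, the control agent is in $p_0$. Among the transitions of these three sets:

- while the control agent is in a location $p$, only transitions $\mathit{req}_e$ and skip transitions, for edges leaving $p$, can be enabled;
- while it is in a move edge $e$, only $\mathit{mv}_e$ and $\mathit{ack}_e$ can be enabled.

Any occurrence of $\mathit{req}_e$ in $t_i\cdots t_j$ lies before position $j$, so $\mathit{req}\ \mathsf U\ \mathit{mv}$ holds there. The next transition is therefore in $\mathit{req}\cup\mathit{mv}$, and so it must be $\mathit{mv}_e$.

Hence $t_i\cdots t_j$ is a concatenation of skip transitions and words $\mathit{req}_e\,\mathit{mv}_e^{\,c}\,\mathit{ack}_e$ with $c\ge1$, following a path from $p_0$ to $p_f$. This is a program execution from a valuation with sizes $\nu$. ∎

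### 5.5 Proofs of Theorem 1 and Theorem 2(d)

Apply Section 5.4 to the program of Proposition 9. The resulting IOPP has $n=O(k+|\mathcal M|)$ states and is constructed in polynomial time. Every vector of pool sizes with at least two agents in total is realized by an initial configuration.

By Proposition 9 and Lemma 11, the following are equivalent:

1. $\mathcal M$ accepts.
2. From some initial configuration, all fair runs satisfy $\Phi$.
3. From some initial configuration, some fair run violates $\neg\Phi$.

So the existential problem is EXPSPACE-hard for $\Phi$. Since EXPSPACE is closed under complement, the verification problem is EXPSPACE-hard for $\neg\Phi$. LTL∖X is a fragment of monadic HyperLTL∖X, and Theorem 2(b) gives the matching upper bound for both logics. This proves Theorem 1. ∎

For Theorem 2(d), fix a one-counter machine that accepts immediately, and let $k$ vary. The protocol has $n=\Theta(k)$ states and violates $\neg\Phi$. In every violating initial configuration, the pools other than the control pool have sizes $\nu^*$. Such a configuration therefore has at least $N_k=2^{2^{\Omega(n)}}$ agents. ∎
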